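\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{thms}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\cX}{\mathcal X}
\newcommand{\Cs}{\mathscr C}
\newcommand{\Xo}{X^{\circ}}
\newcommand{\Yo}{Y^{\circ}}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\ddc}{dd^c}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\vol}{\mathrm{vol}}
\renewcommand{\le}{\leqslant}
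\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Variation of conic K\"ahler--Einstein metrics]
{Variation of conic K\"ahler--Einstein metrics:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Guenancia states that the twisted conic K\"ahler--Einstein metrics on the fibers of a K\"ahler fibration form a positive current, which is locally bounded off the divisor and extends across the singular fibers. We give a short proof of all three assertions. We truncate the Monge--Amp\`ere equation at a level that depends on the unknown function. The resulting smooth forms are semipositive on the total space, and a single integral identity controls their transverse derivatives. The extension follows from the mean value inequality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Consider a surjective holomorphic map $p:X\to Y$ of compact connected K\"ahler manifolds, a smooth closed semipositive $(1,1)$-form $\gamma$ on $X$, and a reduced divisor $D=\sum_{k=1}^r D_k$ with generically simple normal crossings. Thus there is a proper analytic subset $W\subset Y$ such that, over $\Yo:=Y\ssm W$, the map $p$ is a submersion and the $D_k$ cut each fiber $X_y$ transversally, along smooth hypersurfaces which cross normally. We put $\Xo:=p^{-1}(\Yo)$.

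Given $\beta_1,\dots,\beta_r\in(0,1)$, let $B:=\sum_k(1-\beta_k)D_k$. When the class $c_1(K_{X_y}+B|_{X_y})+\{\gamma\}|_{X_y}$ is K\"ahler, it contains a unique metric $\om_y$ with cone angles $2\pi\beta_k$ along the $D_k\cap X_y$ such that
\[
\Ric\om_y=-\om_y+\gamma|_{X_y}+[B|_{X_y}],
\]
see \cite{GP}. The volume forms of these metrics define a metric on $K_{X/Y}+B$ over $\Xo$. We denote by $\rho$ the sum of its curvature and of $\gamma$; the definition is spelled out in \S\ref{ss:current}. The purpose of this note is to give a simpler proof of the main result of \cite{Gue}.

\begin{thms}[Guenancia]
Assume that $c_1(K_{X_y}+B|_{X_y})+\{\gamma\}|_{X_y}$ is a K\"ahler class for all $y\in\Yo$. Then $\rho$ is a well-defined closed current on $\Xo$ with locally bounded potentials, it restricts to $\om_y$ on each fiber, and:
\begin{itemize}
\item $\rho\ge0$ on $\Xo$;
\item $\rho$ has locally bounded coefficients on $\Xo\ssm D$;
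\item $\rho$ is the restriction of a closed positive current on $X$ whose cohomology class is $c_1(K_{X/Y}+B)+\{\gamma\}$.
\end{itemize}
This class is therefore pseudoeffective.
\end{thms}

We also recover the refinements of the second item obtained in \cite{Gue}: off $D$, the potentials of $\rho$ are $\Cs^{1,\lambda}$ for every $\lambda<1$ and its coefficients are smooth along the fibers, cf.\ Corollary \ref{cor:bounded}.

\medskip

For $D=0$ the result is due to Schumacher \cite{Sch} and, in the presence of $\gamma$, to P\u aun \cite{Pau}. The conic case serves as an input in the work of Fu--Han--Zou \cite{FHZ} on mixed cone and cusp singularities, and in that of Liu--Wan \cite{LW} on logarithmic plurigenera. Two other approaches to positivity statements of this kind are available. One relies on iterated Bergman kernels and concerns projective families \cite{Tsu,CGP}. The other, due to Li--P\u aun--Wang--Zhou \cite{LPWZ} and adapted to densities with poles in \cite{LW}, combines Perron envelopes with an entropy inequality derived from local Bergman kernels. These methods reach big classes, which we do not consider. They avoid differentiating the solutions in the base direction and, as far as we know, do not give the second item. Our argument is closest to those of \cite{Sch,Pau,Gue}.

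\bigskip
\begin{center}\textbf{Outline of the proof.}\end{center}
\medskip

Suppose that the base is a disc. When $D=0$, the form $\rho$ is smooth and its transverse eigenvalue $c$ satisfies $\Delta c\le c$ on each fiber, so that $c\ge0$. When $D\ne0$ one has to regularize, and in general $[B]$ is not a limit of smooth semipositive forms in its class. In \cite{Gue}, the functions $|s_k|^2$, where $s_k$ defines $D_k$, are replaced by $|s_k|^2+\ep^2$. This creates a negative error term. Showing that it disappears in the limit takes uniform conic Laplacian and gradient estimates, Sobolev and Poincar\'e inequalities, heat kernel bounds, and a detailed study of singular lifts of $\de/\de t$.

None of these is needed if one regularizes differently. The fiberwise equation reads $(\om+\ddc u)^n=e^{u-\psi}\mu$, where $\ddc\psi=[B]-\theta$ with $\theta$ smooth, and where $\om$ is K\"ahler on the total space once the base has been shrunk. We choose $m$ with $m\om+\theta\ge0$, we write
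\[
u-\psi=(m+1)u-(mu+\psi),
\]
and we truncate $mu+\psi$ from below, instead of $\psi$. The negative error is then \emph{a multiple of the unknown form itself}. It merely turns the inequality $\Delta c\le c$ into $\Delta c\le(1+m\eta)\,c$ with $\eta\ge0$, which is harmless. The proof has four steps.

\begin{enumerate}
\item[\emph{Step} 1.] The truncated equations have smooth solutions $u_j$. They decrease to $u$, and their derivatives along the fibers are locally bounded off $D$ (\S\ref{s:fiber}).
\item[\emph{Step} 2.] Each form $\rho_j=\om+\ddc u_j$ is semipositive on the total space, by the minimum principle (\S\ref{s:pos}).
\item[\emph{Step} 3.] We differentiate the volume of the fibers twice, using one fixed smooth lift $V$ of $\de/\de t$ tangent to $D$. This bounds $Vu_j$ in $L^2$ and the norm of $V$ for $\rho_j$ in $L^2$ at the same time. Interior linear estimates then bound $\rho$ off $D$ (\S\ref{s:trans}).
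\item[\emph{Step} 4.] The mean value inequality on thin polydiscs bounds the potentials from above near $p^{-1}(W)$ (\S\ref{s:ext}). It replaces Demailly's approximation and the $L^{2/m}$ Ohsawa--Takegoshi theorem of \cite{BP}, which are used at this point in \cite{Pau,Gue,CGP,FHZ}.
\end{enumerate}

Several ideas are borrowed. Splitting $u$ as $(m+1)u-mu$ is the device behind the Ricci iterations of \cite{Tsu}; here it is used within a single equation. Step 2 is the argument of \cite{Sch,Pau}. The use of the Chern--Lu inequality in conic problems is familiar from \cite{JMR}. Differentiating the volume, and passing from integral to pointwise bounds through the linearized equation, both occur in \cite{Gue}. What we add is the truncation, the remark that Lemma \ref{lem:volume} gives the full transverse estimate without any information on the metric near $D$, and the elementary argument of Step 4. No statement proved in \cite{Gue} is used, and \cite{GP} only serves to identify the metrics $\om_y$ with the bounded solutions of \eqref{eq:MA0}.

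\section{Preliminaries}

We set $\ddc=\frac{i}{2\pi}\de\bar\de$. For a real $(1,1)$-form $\sigma=\frac i{2\pi}\sum\sigma_{a\bar b}\,dw_a\wedge d\bar w_b$ and a $(1,0)$-vector $V$, we write $\sigma(V):=\sum\sigma_{a\bar b}V^a\overline{V^b}$. The dimension of the fibers is $n$.

\subsection{Two formulas for families}\label{ss:formulas}
Let $p$ be a proper holomorphic submersion. We use local coordinates $(z,t)$ in which $p(z,t)=t$; the indices $a,b,l,q$ refer to the variables $z$. A \emph{relative volume form} $\nu$ is a smooth family of positive volume forms on the fibers. Locally $\nu=e^G|dz|^2$, where $|dz|^2:=(\ddc|z|^2)^n$, and
\[
\Theta(\nu):=\ddc G
\]
is a globally defined form on the total space: the curvature of the relative canonical bundle. If $\sigma$ is a closed real $(1,1)$-form which is K\"ahler on the fibers, we view $\sigma^n$ as a relative volume form. Then $\Theta(\sigma^n)$ restricts to $-\Ric\sigma$ on each fiber. The Laplacian $\Delta_\sigma=\tr_\sigma\ddc$ is always taken along the fibers.

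In the next two lemmas the base is a disc. For $\sigma$ as above, let $v$ be the lift of $\de/\de t$ which is $\sigma$-orthogonal to the fibers, and let $c(\sigma):=\sigma(v)$. Then $\sigma\ge0$ if and only if $c(\sigma)\ge0$. The first lemma is Schumacher's computation \cite{Sch}.

\begin{lemm}\label{lem:sch}
One has $\Delta_\sigma c(\sigma)\le\Theta(\sigma^n)(v)$.
\end{lemm}

\begin{proof}
If $\phi$ is a local potential of $\sigma$, then $c(\sigma)=\phi_{t\bar t}-\sum\phi^{\bar ba}\phi_{t\bar b}\phi_{a\bar t}$. After a linear change of coordinates preserving $t$, we have $\phi_{a\bar b}=\delta_{ab}$ and $\phi_{t\bar b}=0$ at a given point. At that point $v=\de/\de t$ and
\begin{align*}
\Theta(\sigma^n)(v)=\big(\log\det(\phi_{a\bar b})\big)_{t\bar t}&=\sum_a\phi_{t\bar ta\bar a}-\sum_{a,b}|\phi_{ta\bar b}|^2,\\
\Delta_\sigma c(\sigma)&=\sum_a\phi_{t\bar ta\bar a}-\sum_{a,b}|\phi_{ta\bar b}|^2-\sum_{a,b}|\phi_{t\bar a\bar b}|^2.\qedhere
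\end{align*}
\end{proof}

The second lemma is a version for families of the Bochner--Yano integral formula \cite{Yan}. Let $V=\de_t+\sum V^a\de_a$ be \emph{any} smooth $(1,0)$-vector field lifting $\de/\de t$. We denote by $\dv_\nu$ the divergence with respect to the volume form $\nu\wedge i\,dt\wedge d\bar t$, so that
\begin{equation}\label{eq:div}
\dv_\nu V=VG+\sum_a\de_aV^a.
\end{equation}
We also set $\kappa_V:=\sum_{a,b}\de_{\bar b}V^a\cdot\overline{\de_{\bar a}V^b}$. This is the trace of the fiberwise tensor $\bar\de V$ composed with its conjugate. It is therefore a global smooth function, and \emph{it involves no metric}.

\begin{lemm}\label{lem:volume}
If $\int_{X_t}\nu$ does not depend on $t$, then
\[
\int_{X_t}\big(\Theta(\nu)(V)+|\dv_\nu V|^2\big)\,\nu=\int_{X_t}\kappa_V\,\nu .
\]
\end{lemm}

\begin{proof}
Let $f$ be a smooth function and $Z$ a smooth vector field tangent to the fibers. The divergence theorem, applied to $\xi fV$ and $\xi Z$ for all test functions $\xi$ on the base, gives
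\[
\frac{\de}{\de t}\int_{X_t}f\,\nu=\int_{X_t}(Vf+f\dv_\nu V)\,\nu,\qquad\int_{X_t}(\dv_\nu Z)\,\nu=0.
\]
Using the first formula with $f=1$, and then its conjugate with $f=\dv_\nu V$, we get
\[
0=\frac{\de^2}{\de\bar t\,\de t}\int_{X_t}\nu=\int_{X_t}\big(\bar V(\dv_\nu V)+|\dv_\nu V|^2\big)\,\nu .
\]
Let $Z:=\sum(\bar VV^a)\de_a$. This is the contraction of $\bar\de V$ with $\bar V$, hence a global vector field tangent to the fibers. We have
\[
\bar V(VG)=\Theta(\nu)(V)+ZG,\qquad\bar V\Big(\sum_a\de_aV^a\Big)=\sum_a\de_aZ^a-\kappa_V .
\]
By \eqref{eq:div}, $\bar V(\dv_\nu V)=\Theta(\nu)(V)+\dv_\nu Z-\kappa_V$, and the lemma follows.
\end{proof}

\subsection{The relative K\"ahler--Einstein current}\label{ss:current}
We return to the situation of the Theorem. Choose sections $s_k$ defining the $D_k$, and smooth hermitian metrics on the bundles $\mathcal O_X(D_k)$, with curvature forms $\theta_k$. Put
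\[
\psi:=\sum_k(1-\beta_k)\log|s_k|^2,\qquad\theta:=\sum_k(1-\beta_k)\theta_k,\qquad\text{so that}\quad\ddc\psi=[B]-\theta .
\]
Fix smooth volume forms $\vol_X$ and $\vol_Y$. Their quotient $\mu_0:=\vol_X/p^*\vol_Y$ is a relative volume form on $\Xo$, and $\Theta(\mu_0)=p^*\Ric(\vol_Y)-\Ric(\vol_X)$ is smooth on all of $X$. Hence
\[
\alpha:=\Theta(\mu_0)+\theta+\gamma
\]
is a smooth form on $X$ representing $c_1(K_{X/Y}+B)+\{\gamma\}$. As $\alpha$ is closed and $\Yo$ is connected, $\int_{X_y}\alpha^n$ is independent of $y\in\Yo$.

By its construction in \cite{GP}, $\om_y=\alpha|_{X_y}+\ddc\vp_y$, where $\vp_y$ is a bounded $\alpha|_{X_y}$-psh solution of
\begin{equation}\label{eq:MA0}
(\alpha|_{X_y}+\ddc\vp_y)^n=e^{\vp_y-\psi}\mu_0 .
\end{equation}
Such a solution is unique, by the comparison principle \cite[\S4]{EGZ}. Let $\vp$ be the function on $\Xo$ whose restriction to each $X_y$ is $\vp_y$. We shall see that it is locally bounded and upper semicontinuous. By definition,
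\[
\rho:=\alpha+\ddc\vp .
\]
Replacing $\mu_0$ by another relative volume form $e^g\mu_0$ changes $(\alpha,\vp)$ into $(\alpha+\ddc g,\vp-g)$ and leaves $\rho$ unchanged. So $\rho$ is the current studied in \cite{Gue}.

\subsection{Local setting}\label{ss:setting}
Until \S\ref{s:ext} everything is local over $\Yo$, and we assume $n\ge1$ (if $n=0$, then $\rho=\gamma$ on $\Xo$). Fix $y_0\in\Yo$ and coordinates $t$ centered at $y_0$. By hypothesis, there is a smooth function $g_0$ on $X$ such that $\alpha+\ddc g_0$ is K\"ahler on $X_{y_0}$. If $g:=g_0+A|t|^2$ with $A$ large, then
\[
\om:=\alpha+\ddc g
\]
is K\"ahler on a neighborhood of $X_{y_0}$ in $X$. Let $U$ be a small ball centered at $y_0$ such that $\cX:=p^{-1}(U)$ is relatively compact in this neighborhood. All the objects below are defined over a slightly larger ball. Treating the components of $\cX$ separately, we may assume that the fibers are connected. With $\mu:=e^g\mu_0$ and $u:=\vp-g$ we have $\rho=\om+\ddc u$ and
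\begin{equation}\label{eq:MA}
\Theta(\mu)=\om-\theta-\gamma\ \text{ on }\cX,\qquad(\om+\ddc u)^n=e^{u-\psi}\mu\ \text{ on each fiber}.
\end{equation}
We fix $m\ge1$ such that
\begin{equation}\label{eq:m}
m\om+\theta\ge0\quad\text{on }\cX .
\end{equation}
The letter $C$ denotes positive constants which depend neither on the fiber nor on the index $j$ introduced below.

By transversality, $\overline{\cX}$ is covered by finitely many \emph{adapted charts}: these are coordinates $(z,t)$ with $p(z,t)=t$ in which each $D_k$ meeting the chart is a hyperplane $\{z_a=0\}$.

The model conic metric will be used once, as a barrier. Let $\chi:=\delta\sum_k|s_k|^{2\beta_k}$. For $\delta>0$ small enough, we have on $\cX\ssm D$
\[
\om+\ddc\chi\ \ge\ \tfrac12\om+\delta\sum_k\beta_k^2|s_k|^{2\beta_k}\tfrac i{2\pi}\de\log|s_k|^2\wedge\bar\de\log|s_k|^2 .
\]
If $D_k=\{z_a=0\}$ in an adapted chart, then $\de\log|s_k|^2=z_a^{-1}(dz_a+O(|z_a|))$. Near a given point, expand the $n$-th power of the right-hand side and keep the term in which each component of $D$ through that point occurs once, the other factors being $\om$. By compactness we obtain
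\begin{equation}\label{eq:barrier}
\om+\ddc\chi>0\quad\text{and}\quad(\om+\ddc\chi)^n\ge C^{-1}e^{-\psi}\mu\qquad\text{on each }X_t\ssm D .
\end{equation}

\section{Estimates along the fibers}\label{s:fiber}

\subsection{The truncated equation}
Choose a smooth function $M:\R\to\R$ which is constant near $-\infty$ and satisfies
\begin{equation}\label{eq:M}
M(\tau)=\tau\ \text{ for }\tau\ge0,\qquad0\le M''\le\frac1{8m^2}.
\end{equation}
It suffices to take for $M''$ a sufficiently spread out bump function of integral one, supported in $(-\infty,0)$. For $j\ge1$, let $M_j(\tau):=M(\tau+j)-j$, extended by continuity to $\tau=-\infty$. Then $0\le M_j'\le1$, $\tau\le M_{j+1}(\tau)\le M_j(\tau)$, and $M_j(\tau)=\tau$ for $\tau\ge-j$. Define
\[
F_j(x,\tau):=(m+1)\tau-M_j\big(m\tau+\psi(x)\big).
\]
This function is smooth on $\cX\times\R$, since the second term is constant near $D\times\R$. It satisfies
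\begin{equation}\label{eq:F}
\de_\tau F_j\ge1,\qquad F_j\le F_{j+1}\le\tau-\psi,\qquad F_j=\tau-\psi\ \text{ where }\ m\tau+\psi\ge-j .
\end{equation}

We recall Yau's theorem \cite[Theorem 4]{Yau} in the form we need. On a compact K\"ahler manifold $(N,\om)$ of dimension $n$, if $F\in\Cs^\infty(N\times\R)$ satisfies $\de_\tau F\ge1$, then there is a unique smooth function $f$ with $\om+\ddc f>0$ and $(\om+\ddc f)^n=e^{F(\cdot,f)}\om^n$. We may therefore define a function $u_j$ on $\cX$ by solving, on each fiber,
\begin{equation}\label{eq:MAj}
(\om+\ddc u_j)^n=e^{F_j(\cdot,u_j)}\mu .
\end{equation}
The linearization of this equation is $\Delta-\de_\tau F_j$, which is an isomorphism $\Cs^{N+2,\lambda}\to\Cs^{N,\lambda}$ for all integers $N\ge0$ and all $\lambda\in(0,1)$. By the implicit function theorem, applied in a $\Cs^\infty$ trivialization of $p$, and by uniqueness, $u_j$ is smooth on $\cX$. We set
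\[
\rho_j:=\om+\ddc u_j,\qquad\ell_j:=mu_j+\psi,\qquad\eta_j:=1-M_j'(\ell_j)\in[0,1].
\]
The rest of the local argument is based on the following identity.

\begin{lemm}\label{lem:key}
On the total space $\cX$ one has $\Theta(\rho_j^n)=(1+m\eta_j)\,\rho_j-T_j$, where
\[
T_j:=\gamma+\eta_j\,(m\om+\theta)+M_j''(\ell_j)\,\tfrac i{2\pi}\de\ell_j\wedge\bar\de\ell_j
\]
is a smooth semipositive form.
\end{lemm}

\begin{proof}
Near $D$ we have $\eta_j=1$ and $M_j''(\ell_j)=0$. So both sides are smooth, and it is enough to compute off $D$. There, $\ddc\ell_j=m\rho_j-(m\om+\theta)$. By \eqref{eq:MA} and \eqref{eq:MAj},
\begin{align*}
\Theta(\rho_j^n)&=\Theta(\mu)+(m+1)\ddc u_j-\ddc\big(M_j(\ell_j)\big)\\
&=(m+1)\rho_j-(m\om+\theta)-\gamma-(1-\eta_j)\,\ddc\ell_j-M_j''(\ell_j)\,\tfrac i{2\pi}\de\ell_j\wedge\bar\de\ell_j ,
\end{align*}
which is the stated formula. The three terms of $T_j$ are semipositive, by the assumption on $\gamma$, by \eqref{eq:m} and by \eqref{eq:M}.
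\end{proof}

\subsection{Convergence}

\begin{prop}\label{prop:C0}
One has $|u_j|\le C$, and $u_j$ decreases to $u$ at every point of $\cX$.
\end{prop}

\begin{proof}
We work on a fiber $X_t$. At a maximum point of $u_{j+1}-u_j$ we have $\rho_{j+1}^n\le\rho_j^n$, hence $F_{j+1}(\cdot,u_{j+1})\le F_j(\cdot,u_j)\le F_{j+1}(\cdot,u_j)$. Since $F_{j+1}$ is strictly increasing in $\tau$, the maximum is nonpositive. Thus $u_{j+1}\le u_j\le u_1\le C$.

Next, let $x$ be a minimum point of $u_j-\chi$. Suppose that $x\in D_k$, and take a holomorphic disc in $X_t$ centered at $x$ and transverse to $D_k$. Each term of $\chi$ is either smooth near $x$, or nonnegative and zero at $x$. So the mean of $\chi-\chi(x)$ on the circle of radius $\ep$ is at least $c_0\ep^{2\beta_k}-O(\ep^2)$ for some $c_0>0$, whereas the mean of $u_j-u_j(x)$ is $O(\ep^2)$. As $\beta_k<1$, this contradicts minimality. Hence $x\notin D$, and at this point \eqref{eq:F} and \eqref{eq:barrier} give
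\[
e^{u_j-\psi}\mu\ \ge\ \rho_j^n\ \ge\ (\om+\ddc\chi)^n\ \ge\ C^{-1}e^{-\psi}\mu .
\]
So $u_j(x)\ge-C$. Since $\chi$ is bounded, $u_j\ge-C$ everywhere.

The limit $u_\infty$ of the $u_j$ is thus a bounded $\om$-psh function on $X_t$. By \eqref{eq:F}, the densities $e^{F_j(\cdot,u_j)}$ converge to $e^{u_\infty-\psi}$ off $D$, and they are dominated by the integrable function $Ce^{-\psi}$. The Monge--Amp\`ere operator is continuous along uniformly bounded decreasing sequences \cite{BT}. Hence $u_\infty$ solves the equation in \eqref{eq:MA}, and $u_\infty=u$ by uniqueness.
\end{proof}

In particular $\vp$ is locally bounded and upper semicontinuous on $\Xo$, the current $\rho$ is well defined, and $\rho_j\to\rho$ weakly on $\cX$.

\subsection{Higher order estimates off the divisor}\label{ss:higher}
Let $\BB\times U'\Subset\cX\ssm D$ be a product of balls, relatively compact in a chart $(z,t)$ on which $\om=\ddc\phi_0$. Write $\phi:=\phi_0+u_j$, omitting the index $j$. By Proposition \ref{prop:C0}, there is $j_0$ such that $\ell_j\ge-j$ on $\BB\times U'$ for all $j\ge j_0$. For these $j$, equation \eqref{eq:MAj} becomes
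\begin{equation}\label{eq:loc}
\log\det(\phi_{a\bar b})=\phi+h,
\end{equation}
where $h$ is a smooth function of $(z,t)$ which does not depend on $j$.

\begin{prop}\label{prop:fiber}
After shrinking $\BB$, one has $C^{-1}\mathrm{Id}\le(\phi_{a\bar b})\le C\,\mathrm{Id}$ on $\BB\times U'$, and each derivative of $\phi$ with respect to $z,\bar z$ is bounded on $\BB\times U'$, uniformly in $j\ge j_0$.
\end{prop}

\begin{proof}
Restricting Lemma \ref{lem:key} to a fiber gives $\Ric\rho_j\ge-(m+1)\rho_j$ on it. Under this bound, the Chern--Lu inequality (\cite{Lu}, see also \cite[\S7]{JMR}) states that
\[
\Delta_{\rho_j}\log\tr_{\rho_j}\om\ \ge\ -(m+1)-K\tr_{\rho_j}\om ,
\]
where $K\ge0$ depends only on an upper bound for the bisectional curvature of $\om|_{X_t}$. Since $\Delta_{\rho_j}u_j=n-\tr_{\rho_j}\om$, we get
\[
\Delta_{\rho_j}\big(\log\tr_{\rho_j}\om-(K+1)u_j\big)\ \ge\ \tr_{\rho_j}\om-C .
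\]
The maximum principle and the bound $|u_j|\le C$ yield $\tr_{\rho_j}\om\le C$ on $X_t$.

The eigenvalues of $(\phi_{a\bar b})$ are thus bounded below. Their product is bounded by \eqref{eq:loc}, so they are bounded above too. In particular $\phi$ and its Laplacian in $z$ are bounded, which gives an interior $\Cs^1$ bound in $z$ for the right-hand side of \eqref{eq:loc}. Now the complex Evans--Krylov theorem \cite{Wan} says that bounds on a smooth psh function, on its Laplacian and on a H\"older norm of the logarithm of its Monge--Amp\`ere determinant imply an interior $\Cs^{2,\lambda}$ bound for some $\lambda>0$. Schauder estimates for the derivatives of \eqref{eq:loc} give the bounds of higher order.
\end{proof}

\section{Positivity}\label{s:pos}

\begin{prop}\label{prop:pos}
For every $j$, the form $\rho_j$ is semipositive on $\cX$.
\end{prop}

\begin{proof}
Every tangent vector of $\cX$ is tangent to the inverse image of a complex line, and our constructions commute with restriction to this inverse image. So we may assume that $U$ is a disc. Let $v$ be the lift of $\de/\de t$ attached to $\rho_j$. By Lemmas \ref{lem:sch} and \ref{lem:key},
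\[
\Delta_{\rho_j}c(\rho_j)\ \le\ \Theta(\rho_j^n)(v)\ \le\ (1+m\eta_j)\,c(\rho_j).
\]
The left-hand side is nonnegative at a minimum point of $c(\rho_j)$ on a fiber. Hence $c(\rho_j)\ge0$.
\end{proof}

\begin{coro}\label{cor:pos}
The function $\vp$ is $\alpha$-psh on $\Xo$. In particular, $\rho\ge0$.
\end{coro}

\begin{proof}
On $\cX$, the bounded function $u=\vp-g$ is the decreasing limit of the $\om$-psh functions $u_j$.
\end{proof}

\section{Estimates in the transverse directions}\label{s:trans}

In this section $t$ stands for one linear coordinate on $U$, the other ones being treated as parameters.

\subsection{The integral estimate}
Let $V$ be the smooth lift of $\de/\de t$ obtained by gluing the coordinate fields $\de/\de t$ of the adapted charts with a partition of unity. In such a chart, $\psi$ is the sum of a smooth function and a function of $z$ alone. Therefore
\begin{equation}\label{eq:V}
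|V\psi|\le C\quad\text{on }\cX\ssm D .
\end{equation}

\begin{prop}\label{prop:int}
For all $j\ge1$ and all $y\in U$,
\[
\int_{X_y}\big(\rho_j(V)+|Vu_j|^2\big)\,\rho_j^n\le C .
\]
\end{prop}

\begin{proof}
Let $\nu:=\rho_j^n$. By \eqref{eq:div} and \eqref{eq:MAj}, we have off $D$
\[
\dv_\nu V=(1+m\eta_j)\,Vu_j-(1-\eta_j)\,V\psi+\dv_\mu V .
\]
The last two terms are bounded, so
\[
|\dv_\nu V|^2\ge\tfrac12|Vu_j|^2-C .
\]
On the other hand, \eqref{eq:M} and \eqref{eq:V} give
\[
T_j(V)\le C+\frac1{8m^2}\,|m\,Vu_j+V\psi|^2\le C+\tfrac14|Vu_j|^2 .
\]
Since $\rho_j(V)\ge0$ by Proposition \ref{prop:pos}, Lemma \ref{lem:key} now shows that
\[
\Theta(\nu)(V)+|\dv_\nu V|^2\ \ge\ \rho_j(V)+\tfrac14|Vu_j|^2-C .
\]
The mass $\int_{X_y}\nu=\int_{X_y}\alpha^n$ depends neither on $y$ nor on $j$. We may thus apply Lemma \ref{lem:volume} over the line through $y$ in the direction $\de/\de t$. It says that the integral of the left-hand side against $\nu$ equals $\int_{X_y}\kappa_V\,\nu$. This is bounded, because $\kappa_V$ is a fixed smooth function.
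\end{proof}

\subsection{Pointwise bounds}
We use the following interior estimate. Let $L$ be a real uniformly elliptic operator of order two with smooth coefficients on a ball $\BB$, and let $\BB'\Subset\BB$ and $N\ge0$. Then, for smooth $f$,
\begin{equation}\label{eq:lin}
\|f\|_{\Cs^{N+2}(\BB')}\le C\big(\|Lf\|_{\Cs^{N+1}(\BB)}+\|f\|_{L^1(\BB)}\big),
\end{equation}
where $C$ depends only on $N$, the balls, the ellipticity constants and the $\Cs^{N+1}$ norms of the coefficients. This is the local maximum principle \cite[Theorem 9.20]{GT} for $\pm f$, followed by the interior Schauder estimates \cite[Chapter 6]{GT}. For complex $f$, one treats the real and imaginary parts separately.

\begin{coro}\label{cor:bounded}
On $\Xo\ssm D$, the coefficients of $\rho$ and all their derivatives along the fibers are locally bounded, and $\vp$ is of class $\Cs^{1,\lambda}$ for every $\lambda<1$.
\end{coro}

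\begin{proof}
We keep the notation of \S\ref{ss:higher}, take $j\ge j_0$, and shrink $\BB$ when necessary. By Proposition \ref{prop:fiber}, estimate \eqref{eq:lin} holds with uniform constants on the slices $\BB\times\{y\}$, $y\in U'$, for the operator $L:=\sum\phi^{\bar ba}\de_a\de_{\bar b}-1$. Moreover $\rho_j^n\ge C^{-1}|dz|^2$ on these slices. Differentiating \eqref{eq:loc} gives
\[
L\phi_t=h_t,\qquad L\phi_{t\bar t}=h_{t\bar t}+\sum\phi^{\bar qa}\phi^{\bar bl}\phi_{ta\bar b}\,\phi_{\bar tl\bar q}.
\]
As the first derivatives of $u_j$ in $z$ are bounded, $\phi_t=Vu_j+O(1)$. By Proposition \ref{prop:int}, $\phi_t$ is bounded in $L^2$ on each slice. The first equation and \eqref{eq:lin} then bound $\phi_t$ and all its derivatives in $z,\bar z$.

It follows that the right-hand side of the second equation is bounded in every $\Cs^N(\BB)$, and that $\phi_{t\bar t}=\rho_j(V)+O(1)$. Since $\rho_j(V)\ge0$, Proposition \ref{prop:int} bounds $\phi_{t\bar t}$ in $L^1$ on each slice. By \eqref{eq:lin} again, $\phi_{t\bar t}$ and all its derivatives in $z,\bar z$ are bounded.

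This applies to any constant vector field $\de/\de t$ on $U$. By polarization, all the coefficients of $\rho_j=\ddc\phi$ and their derivatives in $z,\bar z$ are bounded on $\BB\times U'$, uniformly in $j\ge j_0$. These bounds pass to the weak limit $\rho$. Finally, a psh function with bounded Laplacian lies in $W^{2,s}_{\rm loc}$ for all $s<\infty$, hence in $\Cs^{1,\lambda}_{\rm loc}$ for all $\lambda<1$.
\end{proof}

\section{Extension across the singular fibers}\label{s:ext}

The function $\psi$ is bounded above on $X$. So \eqref{eq:MA0} gives $\int_{X_y}e^\vp\mu_0\le C\int_{X_y}\alpha^n$, and the right-hand side does not depend on $y\in\Yo$. By Fubini's theorem,
\begin{equation}\label{eq:tube}
\int_{\Xo\cap\,p^{-1}(S)}e^{\vp}\,\vol_X\ \le\ C\int_S\vol_Y\qquad\text{for every open set }S\subset Y .
\end{equation}
We shall combine this with two classical facts \cite{GR}. A psh function defined off a proper analytic subset of a complex manifold extends as a psh function if it is locally bounded above near that subset. It always extends if the subset has codimension at least two.

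\begin{prop}\label{prop:ext}
The function $\vp$ extends to an $\alpha$-psh function on $X$.
\end{prop}

\begin{proof}
Let $E:=p^{-1}(W)$. For each irreducible component $E_i$ of $E$, the image $p(E_i)\subset W$ is analytic by Remmert's theorem, and the points of $E_i$ sent to singular points of $p(E_i)$ form a proper analytic subset of $E_i$. Let $E'$ be the union of these subsets, of the singular locus of $E$, and of the components of $E$ of codimension at least two. Then $E'$ has codimension at least two in $X$. In view of Corollary \ref{cor:pos}, it suffices to bound $\vp$ from above near a point $x\in E\ssm E'$.

Such a point lies on a single component $E_i$, and $p(E_i)$ is a submanifold of positive codimension near $p(x)$. Choose a bounded chart of $Y$ around $p(x)$ whose first coordinate $t_1$ vanishes on $p(E_i)$. Choose also coordinates $w$ centered at $x$, defined near the closed unit polydisc, such that $E=\{w_1=0\}$ and such that $p$ maps this polydisc into the chart of $Y$. As $t_1\circ p$ vanishes on $\{w_1=0\}$, we have
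\[
|t_1\circ p|\le C|w_1| .
\]
Let $\zeta$ be a point with $\zeta_1\ne0$ and $\max_l|\zeta_l|<\frac12$, and consider the polydisc
\[
P_\zeta:=\big\{\,|w_1-\zeta_1|<\tfrac12|\zeta_1|,\quad|w_l-\zeta_l|<\tfrac12\ \text{ for }l\ge2\,\big\}\subset\Xo .
\]
Its volume is at least $C^{-1}|\zeta_1|^2$. Its image lies in a set $S=\{|t_1|<C|\zeta_1|\}$, whose volume is $O(|\zeta_1|^2)$. If $f$ is a smooth potential of $\alpha$ near the closed unit polydisc, then $e^{\vp+f}$ is psh on $P_\zeta$. The mean value inequality and \eqref{eq:tube} give
\[
e^{\vp(\zeta)}\ \le\ \frac C{|\zeta_1|^2}\int_{P_\zeta}e^\vp\,\vol_X\ \le\ \frac{C}{|\zeta_1|^2}\int_S\vol_Y\ \le\ C,
\]
with constants independent of $\zeta$.
\end{proof}

Thus $\alpha+\ddc\vp$ is a closed positive current on $X$ which extends $\rho$ and lies in the class $\{\alpha\}=c_1(K_{X/Y}+B)+\{\gamma\}$. Together with Proposition \ref{prop:C0} and Corollaries \ref{cor:pos} and \ref{cor:bounded}, this proves the Theorem. \qed

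\section{Concluding remarks}

\subsection{The role of the hypotheses}
The normal crossing assumption is used for the lower bound and the passage to the limit in Proposition \ref{prop:C0}, and for the existence of a lift satisfying \eqref{eq:V}. It plays no role in Proposition \ref{prop:pos}. The upper bound on $M''$ in \eqref{eq:M} is needed only in Proposition \ref{prop:int}, where it lets the divergence term absorb the gradient term of $T_j$. By contrast, \eqref{eq:m} relies on the class being K\"ahler on the fibers, and the argument does not apply as it stands to big classes.

\subsection{Behavior near the divisor}
Proposition \ref{prop:int} is an estimate on whole fibers, but our pointwise bounds hold only on compact subsets of $\Xo\ssm D$. We do not address the question, raised at the end of \cite{Gue}, of whether $\rho$ is dominated near $D$ by a conic metric of the total space.

\end{document}
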